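\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cosym}{Cosym}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Noe}{Noe}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}

\title{${\cal M}_n$-Extensions: All Symmetries, Recursion Operators and Conservation Laws, and the Equivalence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

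\begin{document}
\maketitle

\begin{abstract}
The ${\cal M}_n$-extension of an evolution system is obtained by letting its fields take values in an $n$-dimensional commutative algebra. Symmetries, recursion operators and conservation laws are known to lift to the extension. We determine all of them, for every such algebra and for systems of any order $m\ge2$ with an invertible diagonalizable leading matrix, under nonlinearity conditions. For symmetries the condition is necessary and sufficient. Every recursion operator is a combination of lifts. The additional symmetries come from derivations of the algebra, and the additional conservation laws from its K\"ahler differentials. For the Burgers, KdV, MKdV, SK, KK and NLS equations, two extensions are related by an invertible differential transformation only if their algebras are isomorphic. Companion matrices of size $n$ therefore give exactly one system for each partition of $n$. We also classify the involutive local and nonlocal reductions of the KdV, MKdV, SK and KK systems.\\

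\noindent\textbf{Keywords}: ${\cal M}_n$-extension, Companion matrices, Symmetries, Recursion operators, Conservation laws, Nonlocal reductions.
\end{abstract}

\section{Introduction}

In the method of ${\cal M}_n$-extension \cite{GP1,GP2} the field $u$ of an equation $E:\ u_t=K(u)$ is replaced by a field $U$ with values in a commutative algebra $\A$. This gives a system $E_\A:\ U_t=K(U)$. G\"urses and Pekcan \cite{GP} took for $\A$ the span of the powers of a companion matrix. They obtained Burgers, Korteweg--de Vries (KdV), modified KdV (MKdV), Sawada--Kotera (SK), Kaup--Kupershmidt (KK) and nonlinear Schr\"odinger (NLS) systems, each with a recursion operator, and proposed the study of their reductions.

The lifting of integrable structures has been established for perturbation equations \cite{Fu,MF,Ma} and for Frobenius algebras \cite{SZ}. See \cite{Sal} for a recent treatment of the tangent KdV system. Linear decoupling in the semisimple case was observed in \cite{HL,BSS}. These works construct structures on $E_\A$. To our knowledge it has not been determined, for general $\A$, which other structures $E_\A$ has, or when two extensions are the same system in different variables. We answer both questions.

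The Burgers equation illustrates the problem. Its extension over $\C[z]/(z^2)$ is
\[
u_t=u_{xx}+2uu_x,\qquad v_t=v_{xx}+2(uv)_x .
\]
Each symmetry $G$ of the Burgers equation gives symmetries $(G,G'v)$ and $(0,G)$, and the derivation $z\partial_z$ gives $(0,v)$. We shall prove that these span all local symmetries. This is not automatic: the extension of $u_t=u_{xx}+u_x^2$ has the further symmetry $(v,-v^2)$.

Our main results are as follows.

\smallskip\noindent
(1) If $\Rec(E)$ is the algebra of local recursion operators, then
\[
\Sym(E_\A)=\A\otimes\Sym(E)\ \oplus\ \Der(\A)\otimes\Rec(E).
\]
We find the exact condition on $E$ for this to hold for every $\A$, and we describe all recursion operators of $E_\A$ (Section 3).

\smallskip\noindent
(2) The conservation laws of $E_\A$ which are not lifts are classified by the module $\Omega^1_\A$ of K\"ahler differentials and the local symplectic operators of $E$ (Section 4).

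\smallskip\noindent
(3) The hypotheses hold for all six equations of \cite{GP}, and for every scalar equation with a nontrivial canonical density (Section 5). In these cases $\A$ is an invariant of $E_\A$ under invertible transformations of any differential order (Section 6).

\smallskip\noindent
(4) Every polynomial involutive reduction of the KdV, MKdV, SK and KK systems is equivalent to a linear one given by an involution of $\A$ (Section 7).

\smallskip
The formulas in (1) and (2) have the same shape as Block's description of the derivations of a tensor product \cite{Bl}, Kol\'a\v r's description of the natural lifts of vector fields to Weil bundles \cite{Ko}, and the second homology of current Lie algebras \cite{Zu}. We do not use those theorems. We use the standard calculus of symmetries and pseudo-differential operators \cite{Ol,MSS}.

\section{Extension over a commutative algebra}

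Consider a system
\begin{equation}\label{E}
E:\qquad u_t=K(x,t,u,u_1,\dots,u_m),\qquad u\in\C^N,\quad m\ge2,
\end{equation}
where $u_i=D^iu$ and $D$ is the total $x$-derivative. Functions are holomorphic germs at a fixed point $p$ of the jet space. They depend on $x,t$ and finitely many $u_i$. We assume throughout that $\partial K/\partial u_m$ is invertible and holomorphically diagonalizable. For $N=1$ this only means that it does not vanish.

A prime denotes the Fr\'echet derivative and $\dagger$ the formal adjoint. The letters $v,w,v^\alpha$ denote independent solutions of $v_t=K'v$. Note that $K''[v]w=K''[w]v$. For $H=K'$ or $H=-K'^\dagger$ put
\[
\LL P=D_tP+PK'-HP .
\]
Let $\Sol_H(E)$ be the space of vector functions with $D_tG=HG$. Let $\Op_H(E)$ be the space of matrix differential operators with $\LL P=0$.
\begin{itemize}
\item For $H=K'$ these are the symmetries $\Sym(E)$ and the local recursion operators $\Rec(E)$. We write $\Rec^\psi(E)$ for the pseudo-differential solutions of $\LL P=0$. The recursion operators of \cite{GP} are of this kind.
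\item For $H=-K'^\dagger$ they are the cosymmetries $\Cosym(E)$ and the inverse Noether operators $\Noe(E)$.
\end{itemize}
Differentiating $\LL P=0$ along $v$ gives
\begin{equation}\label{var}
\LL(P'[v])=H'[v]P-PK''[v].
\end{equation}

\begin{lem}\label{order}
Let $X\ne0$ be a pseudo-differential operator of order $k$ whose coefficients are homogeneous polynomials of degree $j\ge1$ in the $v^\alpha$ and their $x$-derivatives. Then $\LL X$ has order at least $k+m-1$. In particular $\LL X\neq0$.
\end{lem}

\begin{proof}
After gauge transformations on the left and on the right, the leading coefficients of $K'$ and $H$ are $\mathrm{diag}(\lambda_b)$ and $\mathrm{diag}(\kappa_a)$, with nonzero entries. Let $X=yD^k+\cdots$ and suppose that $\LL X$ has order less than $k+m-1$. The coefficient of $D^{k+m}$ gives $(\lambda_b-\kappa_a)y_{ab}=0$. If $y_{ab}\neq0$, then $\lambda_b=\kappa_a$. The $(a,b)$ entry of the coefficient of $D^{k+m-1}$ then says that $m\kappa_aDy_{ab}$ is a linear combination of the entries of $y$, with coefficients independent of the $v^\alpha$. Choose $y_{ab}$ containing a derivative of the $v^\alpha$ of the highest order that occurs in $y$. Then $Dy_{ab}$ contains a higher derivative, a contradiction.
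\end{proof}

Let $\A$ be a commutative associative unital algebra over $\C$ with basis $e_0=1,e_1,\dots,e_{n-1}$. In \cite{GP} the $e_\alpha$ are the powers of the companion matrix. The \emph{lift} $f(U)$ of a function $f$ is obtained by substituting $U\in\A^N$ in its Taylor series at $p$. The variables $x,t$ remain scalar. The extension is $E_\A:\ U_t=K(U)$, and functions on it are arbitrary holomorphic germs at $p\cdot1$ in the components of $U,U_1,\dots$. Lifting respects products, $D$, $D_t$ and Fr\'echet derivatives.

Write $U=u+V$ with $V=\sum_{\alpha\ge1}v^\alpha e_\alpha$. Then
\begin{equation}\label{exp}
f(U)=f(u)+\sum_{\alpha\geq1} e_\alpha f'[v^\alpha]+O(V^2).
\end{equation}
So $E_\A$ has the form $u_t=K+O(V^2)$, $v^\alpha_t=K'v^\alpha+O(V^2)$.

Put $M=\A$ if $H=K'$. If $H=-K'^\dagger$, put $M=\A^*$, with the module structure $(a\mu)(b)=\mu(ab)$. Then $\Sol_H(E_\A)$ consists of the $M^N$-valued solutions of $D_tG=H(U)G$. Similarly $\Op_H(E_\A)$ consists of the operators from $\A^N$ to $M^N$, not assumed $\A$-linear, with
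\begin{equation}\label{opA}
D_t\PP+\PP K'(U)-H(U)\PP=0 .
\end{equation}
We identify $\mu\otimes f$ with $\mu f(U)$ for $\mu\in M$.

\begin{lem}\label{hol}
(a) A differential or pseudo-differential solution of \eqref{opA} which vanishes at $V=0$ is zero.

(b) An $M$-valued function $G$ with $\A$-linear Fr\'echet derivative is the lift of its restriction to $V=0$.
\end{lem}

\begin{proof}
(a) By \eqref{exp}, the part of lowest degree in $V$ is annihilated by $\LL$, block by block. Apply Lemma \ref{order}.

(b) The higher differentials of $G$ are symmetric and $\A$-linear in one argument, hence in all of them. So the Taylor series of $G$ is a power series in the $\A$-valued jet variables with coefficients in $M$.
\end{proof}

For a derivation $\delta:\A\to M$ the chain rule gives $\delta f(U)=f'(U)\delta U$. Hence $D_t\,\delta U=K'(U)\delta U$, and $P(U)\delta U\in\Sol_H(E_\A)$ for every $P\in\Op_H(E)$. We denote this solution by $\delta\otimes P$.

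\section{Recursion operators and symmetries}

Our nonlinearity condition is the following.

\medskip\noindent
\textbf{Condition $(C_H)$.} If $P\in\Op_H(E)$ and $PK''[v]=\LL X(v)$ for a differential operator $X(v)$ linear in $v$, then $P=0$.

\medskip\noindent
We write $(C)$ for this condition when $H=K'$, and $(C^*)$ when $H=-K'^\dagger$. We write $(C^\psi)$ for $(C)$ with $P$ and $X$ pseudo-differential.

\begin{thm}\label{main}
If $(C_H)$ holds, then for every $\A$
\begin{align}
\Op_H(E_\A)&=M\otimes\Op_H(E),\label{F1}\\
\Sol_H(E_\A)&=M\otimes\Sol_H(E)\ \oplus\ \Der(\A,M)\otimes\Op_H(E).\label{F2}
\end{align}
If $(C^\psi)$ holds, then also $\Rec^\psi(E_\A)=\A\otimes\Rec^\psi(E)$.
\end{thm}

\begin{proof}
The right-hand sides are contained in the left-hand sides by Section 2.

Let $\PP$ solve \eqref{opA}, and expand $\PP=\PP_0+\PP_1+\cdots$ by degree in $V$. The terms of degree zero give $\LL\PP_0=0$, so $\PP_0\in\mathrm{Hom}_\C(\A,M)\otimes\Op_H(E)$. Since $u_t=K+O(V^2)$, the terms of degree one give
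\[
\LL\PP_1+\sum_{\alpha\ge1}\big(\PP_0e_\alpha K''[v^\alpha]-e_\alpha H'[v^\alpha]\PP_0\big)=0 .
\]
Together with \eqref{var} this yields
\[
\LL\Big(\sum_{\alpha\ge1} e_\alpha\PP_0'[v^\alpha]-\PP_1\Big)=\sum_{\alpha\ge1}(\PP_0e_\alpha-e_\alpha\PP_0)K''[v^\alpha].
\]
Set all the $v^\alpha$ but one equal to zero. Each $N\times N$ block of $\PP_0e_\alpha-e_\alpha\PP_0$ belongs to $\Op_H(E)$, so it vanishes by $(C_H)$. Thus $\PP_0$ is $\A$-linear, that is, $\PP_0\in M\otimes\Op_H(E)$. Its lift solves \eqref{opA} and agrees with $\PP$ at $V=0$, so it equals $\PP$ by Lemma \ref{hol}(a). This proves \eqref{F1}. The pseudo-differential case is identical.

Now let $D_tG=H(U)G$. Linearizing, we get
\[
\big(D_tG'+G'K'(U)-H(U)G'\big)W=H'(U)[W]\,G .
\]
The right-hand side is $\A$-linear in $W$. Hence for $a\in\A$ the operator
\[
\PP_a=G'a-aG'
\]
solves \eqref{opA}. By \eqref{F1} it lies in $M\otimes\Op_H(E)$. It is therefore $\A$-linear, and
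\[
\PP_{ab}=\PP_ab+a\PP_b=b\PP_a+a\PP_b .
\]
It follows that $\PP_a=\sum_i\delta_i(a)P_i(U)$ for finitely many $\delta_i\in\Der(\A,M)$ and $P_i\in\Op_H(E)$.

The solution $\tilde G=\sum_iP_i(U)\delta_iU$ has derivative
\[
\tilde G'W=\sum_iP_i'(U)[W]\delta_iU+\sum_iP_i(U)\delta_iW .
\]
The first sum is $\A$-linear in $W$, so $\tilde G'a-a\tilde G'=\PP_a$. Thus $G-\tilde G$ has an $\A$-linear derivative. By Lemma \ref{hol}(b) it is the lift of its restriction to $V=0$, and this restriction belongs to $M\otimes\Sol_H(E)$. The sum in \eqref{F2} is direct, because $G\mapsto(a\mapsto\PP_a)$ vanishes on the first summand and is the identity on the second.
\end{proof}

For symmetries the hypothesis cannot be weakened.

\begin{thm}\label{sharp}
The formula
\begin{equation}\label{F3}
\Sym(E_\A)=\A\otimes\Sym(E)\ \oplus\ \Der(\A)\otimes\Rec(E)
\end{equation}
holds for every $\A$ if and only if it holds for $\A=\C[z]/(z^2)$, and this is the case if and only if $(C)$ holds.
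\end{thm}

\begin{proof}
By Theorem \ref{main} it suffices to disprove \eqref{F3} for $\C[z]/(z^2)$ when $(C)$ fails. Let $\LL X(v)=RK''[v]$ with $0\ne R\in\Rec(E)$. By \eqref{var}, $\tilde X(v)=X(v)+R'[v]$ satisfies $\LL\tilde X(v)=K''[v]R$. The extension is $u_t=K$, $v_t=K'v$. Its symmetries $(G^0,G^1)$ are defined by
\[
D_tG^0=K'G^0,\qquad D_tG^1=K'G^1+K''[v]G^0 .
\]
So $(Rv,\tilde X(v)v)$ is a symmetry, and its first component depends on $v$. The first component of every element of the right-hand side of \eqref{F3} is independent of $v$.
\end{proof}

For $u_t=u_{xx}+u_x^2$ one can take $R=1$ and $X(v)=-v$. This gives the symmetry $(v,-v^2)$ of the Introduction.

\section{Conservation laws}

We identify a conservation law with the variational derivative of its density. For $\gamma\in\Cosym(E)$ the operator $\partial\gamma=\gamma'-\gamma'^\dagger$ belongs to $\Noe(E)$. The space $\CL(E)$ of conservation laws is the kernel of $\partial$ \cite{Ol}. Let $\Sp(E)$ be the space of skew-adjoint elements of $\Noe(E)$, and put $\Sp_0(E)=\partial\Cosym(E)\subset\Sp(E)$.

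Let $d:\A\to\Omega^1_\A$ be the universal derivation. The module $\Omega^1_\A$ is spanned by the symbols $b\,da$, subject to bilinearity and the Leibniz rule. We identify $\delta\in\Der(\A,\A^*)$ with the linear form $b\,da\mapsto(\delta a)(b)$ on $\Omega^1_\A$.

\begin{thm}\label{cl}
If $(C^*)$ holds, then for every $\A$
\[
\CL(E_\A)\cong\A^*\otimes\CL(E)\ \oplus\ (d\A)^*\otimes\Sp_0(E)\ \oplus\ (\Omega^1_\A/d\A)^*\otimes\Sp(E).
\]
If $\Sp_0(E)=\Sp(E)$, then $\CL(E_\A)$ is spanned by the lifts and by the components of the $\Omega^1_\A$-valued densities $\gamma(U)\cdot dU$, $\gamma\in\Cosym(E)$.
\end{thm}

\begin{proof}
By \eqref{F2}, a cosymmetry $\Gamma$ of $E_\A$ is the same as a pair of linear maps
\[
c:\A\to\Cosym(E),\qquad \J:\Omega^1_\A\to\Noe(E).
\]
At $V=0$ we have $\delta U=0$ for each derivation $\delta$. So at $V=0$ the block of $\Gamma'$ with argument $a\in\A$, paired with $b\in\A$, is $c(ab)'+\J(b\,da)$. Since $\partial\Gamma\in\Noe(E_\A)$, Lemma \ref{hol}(a) shows that $\partial\Gamma=0$ if and only if
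\begin{equation}\label{closed}
\partial c(ab)+\J(b\,da)-\J(a\,db)^\dagger=0\qquad\text{for all }a,b\in\A .
\end{equation}
Taking $b=1$ gives $\partial c(a)=-\J(da)$. With this and $d(ab)=a\,db+b\,da$, equation \eqref{closed} becomes $\J(a\,db)+\J(a\,db)^\dagger=0$.

Hence $\CL(E_\A)$ is the space of pairs $(c,\J)$ such that $\J$ takes values in $\Sp(E)$ and $\partial\circ c=-\J\circ d$. The pairs with $\J=0$ form $\A^*\otimes\CL(E)$. A map $\J:\Omega^1_\A\to\Sp(E)$ occurs exactly when $\J(d\A)\subset\Sp_0(E)$. Choosing a complement of $d\A$ in $\Omega^1_\A$ gives the formula.

Finally, $\gamma(U)\cdot dU$ is conserved because $dU$ solves the linearized system. Modulo total derivatives its variation along $W$ is
\[
d\big(\gamma(U)\cdot W\big)-W\cdot(\partial\gamma)(U)\,dU .
\]
So its component along $\phi\in(\Omega^1_\A)^*$ has $\J=-\phi\otimes\partial\gamma$. These maps span all admissible $\J$ when $\Sp_0(E)=\Sp(E)$.
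\end{proof}

The quotient $\Omega^1_\A/d\A$ is the first cyclic homology of $\A$. For $\A=\C[z]/(z^2)$ the density $\gamma(U)\cdot dU$ is $\gamma\cdot v$, the familiar conserved density of the tangent covering \cite{KVV}.

\section{Burgers, KdV, MKdV, SK, KK and NLS systems}

In the next two lemmas operators may have meromorphic coefficients, so that a nonzero scalar operator is invertible. Lemma \ref{order} remains valid with the same proof.

\begin{lem}\label{crit}
Condition $(C^\psi)$, and hence $(C)$, holds in each of the following cases.

(a) $K=\Lambda u_m+F(x,t,u,\dots,u_l)$, where $l<m$, the constant diagonal matrix $\Lambda$ has distinct nonzero entries $\lambda_i$, and each $\partial F^i/\partial u^i_l$ has a nonzero variational derivative.

(b) $N=1$ and $E$ has a nontrivial canonical density, that is, $\res L$ has a nonzero variational derivative for some $L\in\Rec^\psi(E)$.
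\end{lem}

\begin{proof}
Suppose that $\LL P=0$, $P\ne0$ and $\LL X(v)=PK''[v]$.

(a) Let $P=gD^k+\cdots$ with $g\neq0$. The coefficient of $D^{k+m}$ in $\LL P$ shows that $g$ is diagonal. The diagonal of the next coefficient gives $Dg=0$, so $g=\mathrm{diag}(g_i(t))$. The operator $PK''[v]$ has order at most $k+l$. By Lemma \ref{order}, $X=yD^{k+l-m+1}+\cdots$, where possibly $y=0$. The coefficient of $D^{k+l+1}$ in $\LL X$ shows that $y$ is diagonal. The diagonal of the coefficient of $D^{k+l}$ gives
\[
-m\lambda_iDy_{ii}=g_i(t)\,(\partial F^i/\partial u^i_l)'[v].
\]
For an index with $g_i\neq0$, the variational derivative of $\partial F^i/\partial u^i_l$ must vanish, a contradiction.

(b) The operator $Y=P^{-1}X$ satisfies $\LL Y=K''[v]$. By \eqref{var}, $\LL(L'[v]-[Y,L])=0$, so $L'[v]=[Y,L]$ by Lemma \ref{order}. The residue of a commutator is a total derivative. Hence $\res L$ has zero variational derivative, a contradiction.
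\end{proof}

\begin{lem}\label{noloc}
Under either hypothesis of Lemma \ref{crit}, no $R\in\Rec(E)$ of positive order has an invertible leading coefficient.
\end{lem}

\begin{proof}
Given such an $R$, define the differential operator $Z(v)$ by $Z(v)w=R'[w]v$. From \eqref{var} and the symmetry of $K''$ we get
\[
\LL Z(v)=K''[Rv]-RK''[v].
\]
Each $R^jv$ solves the linearized system, and the order of $Z(R^jv)$ is bounded independently of $j$. So
\[
X(v)=-\sum_{j\ge0}R^{-j-1}Z(R^jv)
\]
is a well-defined pseudo-differential operator. Applying $\LL$, we obtain the telescoping sum
\[
\LL X(v)=\sum_{j\ge0}\big(R^{-j}K''[R^jv]-R^{-j-1}K''[R^{j+1}v]\big)=K''[v].
\]
This contradicts Lemma \ref{crit} with $P=1$.
\end{proof}

We use the normalizations of \cite{GP}, after rescaling $t$ in the NLS system:
\begin{align*}
\text{Burgers:}\quad&u_t=u_2+2uu_1,\\
\text{KdV:}\quad&u_t=u_3+6uu_1,\\
\text{MKdV:}\quad&u_t=u_3+6u^2u_1,\\
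\text{SK:}\quad&u_t=-(u_5+5uu_3+5u_1u_2+5u^2u_1),\\
\text{KK:}\quad&u_t=-(u_5+10uu_3+25u_1u_2+20u^2u_1),\\
\text{NLS:}\quad&q_t=q_2-2q^2r,\qquad r_t=-r_2+2r^2q .
\end{align*}
Lemma \ref{crit}(a) applies to all six. The functions $\partial F^i/\partial u_l^i$ are $2u$, $6u$, $6u^2$, $-5u$, $-10u$ and $\mp4qr$, respectively.

\begin{rem}\label{poly}\rm
For these equations, a local recursion operator $\sum\rho_jD^j$ of $E_\A$ defined near \emph{any} point is polynomial in the jet variables. This follows by descending induction on $j$. The coefficient of $D^{j+m}$ in \eqref{opA} expresses the blocks of $\rho_j$ between different eigenvalues of $\Lambda$ through the higher $\rho_i$. For a diagonal block $\rho$ of $\rho_j$, the coefficient of $D^{j+m-1}$ says that $D\rho$ is polynomial. For the Burgers system it says that $D\rho+[U,\rho]$ is polynomial. In either case the gradient of $\rho$ with respect to the highest derivative it contains is polynomial. Subtracting a polynomial lowers that order, and we repeat. So the description of $\Rec(E_\A)$ below does not depend on the base point.
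\end{rem}

\subsection{Scalar equations}

\begin{thm}\label{scalar}
Let $E$ be a scalar equation satisfying (a) or (b) of Lemma \ref{crit}. Then $(C^*)$ holds, $\Rec(E)=\C$, and for every $\A$
\begin{equation}\label{F4}
\begin{gathered}
\Rec(E_\A)=\A,\qquad \Rec^\psi(E_\A)=\A\otimes\Rec^\psi(E),\\
\Sym(E_\A)=\A\otimes\Sym(E)\oplus\{\delta U:\delta\in\Der(\A)\}.
\end{gathered}
\end{equation}
For the Burgers, KdV, MKdV, SK and KK equations, moreover,
\[
\CL(E_\A)=\A^*\otimes\CL(E).
\]
\end{thm}

\begin{proof}
By Lemma \ref{noloc}, a local recursion operator is a function $g$. The equation $\LL g=0$ gives $Dg=0$ and then $D_tg=0$. Now \eqref{F4} follows from Theorem \ref{main}. If $(C^*)$ failed for a pair $P,X$, then $P^{-1}X$ would violate Lemma \ref{crit}.

By Theorem \ref{cl} it remains to show that $\Noe(E)=0$ for the five equations. For the Burgers equation, the coefficient of $D^{k+2}$ in $\LL(gD^k+\cdots)$ is $2g$. The other four equations are Hamiltonian. The Hamiltonian operator $\mathcal H$ is $D$ for KdV and MKdV, $D^3+4uD+2u_1$ for SK, and $D^3+2uD+u_1$ for KK. It satisfies $D_t\mathcal H=K'\mathcal H+\mathcal HK'^\dagger$. For $J\in\Noe(E)$ we therefore have $\mathcal HJ\in\Rec(E)=\C$. Since $\mathcal H$ has positive order, $J=0$.
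\end{proof}

\subsection{NLS system}

\begin{thm}\label{nls}
For the NLS system, $\Rec(E)=\C$ and \eqref{F4} holds for every $\A$. With $U=(\mathbf q,\mathbf r)$ we have
\[
\CL(E_\A)\cong\A^*\otimes\CL(E)\ \oplus\ (\Omega^1_\A)^* .
\]
The second summand is represented by the components of the conserved density
\begin{equation}\label{extra}
(\mathbf r+x\mathbf r_x+2t\mathbf r_t)\,d\mathbf q-(\mathbf q+x\mathbf q_x+2t\mathbf q_t)\,d\mathbf r .
\end{equation}
\end{thm}

\begin{proof}
Let $0\neq R\in\Rec(E)$. As in Lemma \ref{crit}, its leading coefficient is $\mathrm{diag}(g_1(t),g_2(t))$. Suppose that $R$ has positive order. By Lemma \ref{noloc}, exactly one $g_i$ is zero. Let $t_*$ be the time coordinate of $p$. The discrete symmetry $q\leftrightarrow r$, $t\to2t_*-t$ takes $R$ to a recursion operator $\tilde R$, which is defined at $p$ by Remark \ref{poly}. The leading coefficient of $R+\tilde R$ is invertible, contradicting Lemma \ref{noloc}.

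So $R=\mathrm{diag}(g_1,g_2)$. The off-diagonal part of $\LL R=0$ gives $(g_1-g_2)q^2=0$, and the diagonal part shows that $g_1$ is constant. This proves $\Rec(E)=\C$, and \eqref{F4} follows.

The matrix $J_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ satisfies $J_0K'+K'^\dagger J_0=0$. Multiplication by $J_0^{-1}$ shows that $\Noe(E)=\C J_0$ and reduces $(C^*)$ to $(C)$. The scaling symmetry $G=u+xu_x+2tK$, with $u=(q,r)$, gives the cosymmetry $\gamma=J_0G$. Since $G'=1+xD+2tK'$,
\[
\partial\gamma=J_0G'+G'^\dagger J_0=J_0 .
\]
Hence $\Sp_0(E)=\Sp(E)=\C J_0$, and Theorem \ref{cl} applies.
\end{proof}

\section{Companion matrices and equivalence}

An \emph{invertible differential transformation} has the form $\tilde x=X$, $\tilde t=T$, $\tilde U=Y$. Here $X,T,Y$ depend on $x,t$ and finitely many derivatives of $U$, and the inverse is of the same type. Such transformations need not be point or contact transformations. For instance, $(u,v)\mapsto(u,v+G(u))$ preserves the extension over $\C[z]/(z^2)$ for every symmetry $G$, of any order.

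\begin{thm}\label{equiv}
Let $E$ and $\tilde E$ satisfy $(C)$, with $\Rec(E)=\Rec(\tilde E)=\C$. If an invertible differential transformation takes $E_\A$ to $\tilde E_\B$, base point to base point, then $\A\cong\B$. The system $E_\A$ can be transformed into two uncoupled systems if and only if $\A$ is not a local algebra. For the six equations of Section 5 both statements hold on arbitrary open sets of the jet space.
\end{thm}

\begin{proof}
The transformation sends a solution $W$ of the linearized system to
\[
\tilde W=Y'W-\tilde U_{\tilde x}\,X'W-\tilde U_{\tilde t}\,T'W .
\]
This is a differential operator, and the inverse transformation gives its inverse. Derivatives of $W$ in $t$ can be eliminated by the linearized system. The local recursion operators are exactly the differential operators preserving the formal solutions of the linearized system. So conjugation is an isomorphism of algebras $\Rec(E_\A)\to\Rec(\tilde E_\B)$. By \eqref{F1} these algebras are $\A$ and $\B$.

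For a pair of uncoupled systems, projection onto one of them is a local recursion operator. It gives an idempotent other than $0$ and $1$ in $\A$, so $\A$ is not local. Conversely, such an idempotent splits $E_\A$ linearly. The last statement follows from Remark \ref{poly}.
\end{proof}

Let the companion matrix have characteristic polynomial $\chi(z)=\prod_{i=1}^{\varrho}(z-z_i)^{n_i}$ with distinct $z_i$. Its powers span the algebra
\[
\A=\C[z]/(\chi)\cong\bigoplus_{i=1}^{\varrho}\C[z]/(z^{n_i}).
\]
The isomorphism class of $\A$ determines, and is determined by, the partition $n=n_1+\dots+n_\varrho$. For $\C[z]/(z^k)$, the derivations have the basis $z^j\partial_z$ and $\Omega^1$ has the basis $d(z^j)$, where $1\le j<k$. Since isomorphic algebras give linearly equivalent systems, we obtain the following.

\begin{cor}
Fix one of the six equations of Section 5. Its extensions by $n\times n$ companion matrices form exactly one equivalence class for each partition of $n$. Only the class with $\varrho=1$ cannot be decoupled. Modulo combinations of lifts, each system has exactly $n-\varrho$ independent symmetries. It has exactly $n-\varrho$ additional conservation laws in the NLS case, and none in the other five cases.
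\end{cor}

\noindent\textbf{Case n=2.} In the notation of \cite{GP}, $\chi=z^2-\alpha z-\beta$ and $U=u+vz$. There are two classes. If $\alpha^2+4\beta\ne0$, the system is two copies of $E$. If $\alpha^2+4\beta=0$, it cannot be decoupled, and the additional symmetry is $(-\alpha v/2,\ v)$.

\medskip
\noindent\textbf{Case n=3.} Now $\chi=z^3-\alpha z^2+\gamma z+\beta$ and $U=u+vz+wz^2$. There are three classes. Simple roots give three copies of $E$. If $\chi=(z-z_1)^2(z-z_2)$, the derivation $(z-z_1)(z-z_2)\partial_z$ gives the symmetry
\[
(v+2z_1w)\,(z_1z_2,\ -z_1-z_2,\ 1).
\]
For $z_2\ne z_1$ it is the only additional one. For $z_2=z_1$ there is one more, $(-z_1v,\ v-2z_1w,\ 2w)$. These statements refer to $U_t=K(U)$ itself. In the KdV system printed in \cite{GP}, the third equation lacks the term $6vv_x$.

\medskip
Theorem \ref{equiv} also applies to algebras that do not come from companion matrices. Of the five ${\cal M}_3$-extensions of KdV listed in \cite{GP2}, III and V are equivalent, while I, II, III and IV are pairwise inequivalent. For each $n\ge7$ there are infinitely many non-isomorphic algebras \cite{Po}, and hence infinitely many inequivalent extensions.

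\section{Local and nonlocal reductions}

Let $E$ be the KdV, MKdV, SK or KK equation. As in \cite{GPZ}, we obtain reductions from discrete symmetries. Let
\[
\tau(x,t)=(\varepsilon_1x+x_0,\ \varepsilon_2t+t_0),\qquad \varepsilon_i=\pm1,
\]
be an involution or the identity. Let $Y$ be an $\A$-valued polynomial in $x,t$ and the components of $U,U_1,U_2,\dots$. We also allow a polynomial in the complex conjugates of these components, with $x,t$ real. Put $\Phi U=Y[U]\circ\tau$. If $\Phi$ is a symmetry of $E_\A$ and $\Phi^2=\mathrm{id}$, we call the constraint $U=\Phi U$ an \emph{involutive reduction}. There is no bound on the order of $Y$.

\begin{thm}\label{red}
For every involutive reduction, $\varepsilon_1=\varepsilon_2$ and $\Phi=h\Phi_0h^{-1}$. Here $h$ is an invertible polynomial differential transformation of $E_\A$ fixing $x,t$, and
\[
\Phi_0U=\varphi(sU)\circ\tau .
\]
The map $\varphi$ is an automorphism of $\A$ with $\varphi^2=\mathrm{id}$, antilinear in the conjugate case. For KdV, SK and KK, $s=1$. For MKdV, $s\in\A$ satisfies $s^2=1$ and $\varphi(s)=s$. Conversely, each such $\Phi_0$ defines a reduction.
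\end{thm}

\begin{proof}
The converse is immediate, since $K$ has real coefficients and changes sign under $x\to-x$.

As in Theorem \ref{equiv}, $\Phi$ induces an automorphism $\varphi$ of $\Rec(E_\A)=\A$, antilinear in the conjugate case. Thus $Y'(aW)=\varphi(a)Y'W$ and $\varphi^2=\mathrm{id}$. By Lemma \ref{hol}(b), $y=\varphi^{-1}Y$ belongs to $\A\otimes\F$, where $\F=\C[x,t,u,u_1,\dots]$. The substitution $U\mapsto y(U)$ has an inverse of the same form, and it takes $E_\A$ to $U_t=\varepsilon_1\varepsilon_2K(U)$.

Reduce $y$ modulo a maximal ideal of $\A$. The resulting scalar function $\hat y$ has a Fr\'echet derivative which is invertible as a differential operator, hence of order zero. So $\hat y=\hat y(x,t,u)$, and $g=\partial\hat y/\partial u\neq0$ satisfies
\[
D_tg+gK'(u)=\varepsilon_1\varepsilon_2K'(\hat y)\,g .
\]
The coefficient of $D^m$ gives $\varepsilon_1\varepsilon_2=1$, and that of $D^{m-1}$ gives $Dg=0$. The coefficient of $D^{m-2}$ shows that $\partial K/\partial u_{m-2}$ has the same value at $\hat y$ and at $u$. Hence $\hat y=u$, or $\hat y=\pm u$ for MKdV.

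Therefore $y\equiv sU$ modulo the radical $\rad\A$, where $s$ is the sum of the primitive idempotents taken with these signs. From $\Phi^2=\mathrm{id}$ we get $s\varphi(s)\equiv1$, and so $\varphi(s)=s$. Thus $\Phi_0$ is an involutive symmetry.

Let $\mathcal N$ be the group of symmetries $U\mapsto\tilde y(U)$ with $\tilde y\in\A\otimes\F$ and $\tilde y\equiv U$ modulo $\rad\A$. Its elements are the $\A$-linear automorphisms $\nu$ of the ring $\A\otimes\F$ which fix $x,t$, commute with $D$ and $D_t$, and equal the identity modulo $\rad\A$. The operator $\nu-1$ is nilpotent, so the binomial series for $\nu^c$ is a polynomial in $c$. It has the listed properties for all positive integers $c$, hence for all $c$. Consequently $\nu$ has a unique square root in $\mathcal N$.

Now $\nu=\Phi\Phi_0$ belongs to $\mathcal N$, the map $\Phi_0$ normalizes $\mathcal N$, and $\Phi_0\nu\Phi_0=\nu^{-1}$. For $h=\nu^{1/2}$, uniqueness gives $\Phi_0h\Phi_0=h^{-1}$. So $h\Phi_0h^{-1}=h^2\Phi_0=\Phi$.
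\end{proof}

For companion algebras the list is explicit. The involution $\varphi$ permutes the summands $\C[z]/(z^{n_i})$. If it exchanges two of them, the reduction expresses one block through the other and leaves a single unconstrained local system.

On an invariant summand we can choose the generator $z$ so that $\varphi(z)=\pm z$ in the linear case and $\varphi(z)=z$ in the antilinear case. It suffices to replace $z$ by $z\pm\varphi(z)$, or by $cz+\varphi(cz)$ with a suitable $c\in\C$. With $U=\sum_ju^jz^j$, the reduction is then
\[
u^j=s\,(\pm1)^j\,u^j\circ\tau\qquad\text{or}\qquad u^j=s\,\overline{u^j}\circ\tau ,
\]
where $s=1$, or $s=\pm1$ for MKdV. So every involutive reduction of a companion system is equivalent to a collection of local perturbation systems, some of them subject to these parity or reality conditions.

\section{Concluding remarks}

We have expressed the symmetries, recursion operators and conservation laws of an ${\cal M}_n$-extension through those of the original system and the algebra. For the equations of \cite{GP}, the lifting construction gives all pseudo-differential recursion operators. It misses exactly the symmetries $\delta U$ and, for NLS, the densities \eqref{extra}. The algebra can be recovered from the system as its algebra of local recursion operators, and this decides which extensions are different.

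We have not described $\Sym(E_\A)$ when $(C)$ fails. Theorem \ref{red} does not cover the Burgers and NLS systems, or constraints that do not come from an involution. Symmetries depending on nonlocal variables and non-invertible transformations, such as Miura maps, also remain to be studied.

\end{document}
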